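\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\def\ring{{\cal R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cO{{\cal O}}
\def\cL{{\cal L}}
\def\cQ{{\cal Q}}
\def\tM{\widetilde M}
\def\ord{\mathop{\rm ord}}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{Symmetry structure of integrable systems of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider evolutionary systems with any number $k\ge2$ of components whose dispersion law grows
like $\xi^{n/k}$, where $n>k$ is coprime to $k$. The nonlinear terms are arbitrary and no
homogeneity is assumed. For even $kn$ we prove that such a system has infinitely many symmetries if
and only if it is formally equivalent to the quotient of a linear system by an abelian group of
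affine symmetries, and we give a complete invariant of this equivalence. For homogeneous polynomial
systems with positive weights we obtain an explicit finite list for each pair $(k,n)$. This extends
the classification of Novikov and Wang, which concerns a special class of homogeneous systems with
$k=2$.
\end{abstract}

\section{Introduction.}
In the symmetry approach a differential equation is called integrable if it has infinitely many
symmetries \cite{mss}. A classification of integrable equations is global if it covers all orders
at once. The first such result, for scalar homogeneous evolutionary equations, is due to Sanders and
Wang \cite{sw1}. For two-component systems with a diagonal linear part we refer to
\cite{bsw,sw2,vdk}, and to the recent work of Mikhailov, Novikov and Wang \cite{mnw26} on systems of
odd order. In all these papers the dispersion laws are polynomial.

Less is known when the dispersion law has fractional order. Hern\'andez Heredero, Shabat and Sokolov
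\cite{hss} classified the integrable equations $q_{tt}=q_{xxx}+F(q,q_x,q_t,q_{xx},q_{xt})$ and showed
that they are linearisable. Other equations of second order in time were studied in \cite{mnw07,ch}.
The global result is that of Novikov and Wang \cite{nw}. They considered the systems
\begin{equation}\label{nwclass}
u_t=\partial_x^pv,\qquad v_t=\partial_x^{n-p}u+F,\qquad n\ \mbox{odd},\quad 0\le p<n/2,
\end{equation}
where $F$ is a homogeneous differential polynomial of order less than $n-p$ and $u$ has positive
weight. They proved that the nonlinear integrable ones are, up to scaling,
\begin{eqnarray}
&&u_t=v_x,\qquad v_t=u_{xx}+3uv_x+vu_x-3u^2u_x,\label{nw1}\\
&&u_t=v_x,\qquad v_t=(D_x+u)^{n-1}u-v^2.\label{nw2}
\end{eqnarray}
We know of no classification for fractional order with three or more components.

In this paper we remove the restrictions on the number of components, on the form of the system and
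on homogeneity. Let $2\le k<n$ be coprime integers and consider
\begin{equation}\label{sys}
{\bf u}_t=L(D_x){\bf u}+{\bf F},\qquad {\bf u}=(u^1,\ldots,u^k)^T.
\end{equation}
The entries of ${\bf F}$ are arbitrary polynomials or formal series in ${\bf u},{\bf u}_x,\ldots$
with no constant or linear terms. The only assumption on the polynomial matrix $L$ is that
\begin{equation}\label{chi}
\chi(\xi,\lambda):=\det(\lambda-L(\xi))=\lambda^k-\xi^n+\sum_{ki+nj<kn}\chi_{ij}\xi^i\lambda^j .
\end{equation}
Up to a scaling of $t$, this says that an eigenvalue of $L(\xi)$ grows like $\xi^{n/k}$. For even
$kn$, and so always for $k=2$, we prove the following.
\begin{itemize}
\item System (\ref{sys}) is integrable if and only if it is formally equivalent to the quotient of a
linear system by an abelian group of affine symmetries of dimension at most $k$
(Theorem~\ref{main}).
\item The nonlinear integrable homogeneous polynomial systems with positive weights form an explicit
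finite list, up to invertible polynomial transformations (Theorem~\ref{hom}). For $k=2$ it has
$(n+3)/2$ members and contains (\ref{nw1}) and (\ref{nw2}). For $k\ge3$ it includes systems that
describe multiple zeros of solutions of linear equations.
\item An integrable equation $\partial_t^ku=\partial_x^nu+{}$(terms of lower order) is linearised by
a formal point transformation, unless $(k,n)=(2,3)$ (Corollary~\ref{scalar}).
\end{itemize}
For odd $kn$ the same conclusions hold for systems that have a symmetry of even positive order. This
hypothesis cannot be dropped.

We use several known ideas. Our symbolic representation is a coordinate-free form of the formal
diagonalisation of \cite{nw}. The Lech--Mahler theorem is applied to resonances as in \cite{bsw,nw}.
Removing nonlinear terms degree by degree is Poincar\'e's method, which was related to integrability
by Zakharov and Schulman \cite{zs}. Quotients of evolution equations by symmetry groups were studied
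by Svinolupov and Sokolov \cite{ss}. For $(k,n)=(2,3)$ a parametrisation by solutions of
$U_x=U_{zz}$, $U_t=U_{zzz}$ appears in \cite{hss}, where the first explicit linearising formulas are
credited to Adler. Our main step is to recover the group from the poles of the linearising series.
No case-by-case computation is then needed.

Section~\ref{Sec2} sets up the symbolic representation. In Section~\ref{Sec3} we construct the
linearising series and the affine vector fields that annihilate it. Section~\ref{Sec4} contains the
classification. The lemma on resonances is proved in Appendix A.

\section{Symbolic representation over the spectral curve.}\label{Sec2}
Let $M$ be the complex vector space with basis $u^i_j=\partial_x^ju^i$, $1\le i\le k$, $j\ge0$, and let
$$\ring=\prod_{d\ge1}S^dM$$
be the ring of formal series without constant term. The component of degree $d$ of such a series is
a differential polynomial. Homomorphisms and derivations are assumed to act on series term by term.
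For such a map $\Phi$ we write $\Phi_d$ for the component of degree $d$ of its restriction to $M$.
System (\ref{sys}) defines a derivation $D_t$ of $\ring$ commuting with $D_x$.

\begin{Def}
A symmetry of (\ref{sys}) is a derivation $Y$ of $\ring$ commuting with $D_x$ and $D_t$. The system
is integrable if its symmetries form an infinite-dimensional space. Two systems are equivalent if
they are related by an automorphism of $\ring$ that commutes with $D_x$ and has the form
$u^i\mapsto u^i+{}$(terms of degree at least $2$).
\end{Def}
In particular, a polynomial system with infinitely many independent polynomial symmetries is
integrable in this sense.

The linear parts of $D_x$ and $D_t$ are commuting operators on $M$, which we denote by $\xi$ and
$\lambda$. Thus $M$ is a module over $A=\C[\xi,\lambda]/(\chi)$, free of rank $k$ over $\C[\xi]$. By
the Newton polygon of (\ref{chi}), the $k$ roots of $\chi$ near $\xi=\infty$ are the conjugates of a
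single Puiseux series
$$\lambda=s^n+\cdots,\qquad s^k=\xi .$$
Hence $\chi$ is irreducible, and the fraction field $K$ of $A$ has exactly one place at infinity,
with local parameter $1/s$. Each nonzero $f\in K$ has an expansion ${\rm const}\cdot s^m+\cdots$ in
decreasing powers of $s$, and we put $\ord f=m$. Let $\Gamma$ be the normalisation of the affine
curve $\chi=0$.

The space $\C(\xi)\otimes_{\C[\xi]}M$ is one-dimensional over $K$. Therefore every $A$-linear map
from $M$ to this space is multiplication by an element of $K$. We put
$$\cO=\{f\in K:\ fM\subset M\},\qquad \tM=M[\xi^{-1}],\qquad
\widetilde\ring=\C\oplus\prod_{d\ge1}S^d\tM .$$
The ring $\cO$ contains $A$ and is a finite $\C[\xi]$-module, so its elements are regular functions
on $\Gamma$. The elements of $\tM$ are linear combinations of the $u^i$, their derivatives and their
iterated potentials.

The linear part of a symmetry is $A$-linear, so it is an element $\Omega\in\cO$. We call
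$\ord\Omega$ the {\em order} of the symmetry, and denote by $\cL\subset\cO$ the space of linear parts
of all symmetries. Note that $D_x$ and $D_t$ are symmetries of orders $k$ and $n$.

We need two kinds of derivations of $\widetilde\ring$. If $f\in K$ and $f\tM\subset\tM$, let $D_f$ be
the derivation with $D_fe=fe$ for $e\in\tM$. If $\alpha$ is a linear functional on $\tM$, let
$\partial_\alpha$ be the derivation with $\partial_\alpha e=\alpha(e)$. Writing $\alpha f$ for the
functional $e\mapsto\alpha(fe)$, we have
\begin{equation}\label{comm}
[D_f,D_g]=0,\qquad[\partial_\alpha,\partial_\beta]=0,\qquad
[\partial_\alpha,D_f]=\partial_{\alpha f}.
\end{equation}

We identify $S^d\tM$ with the symmetric tensors in $\tM^{\otimes d}$ and write $f_i$ for the action
of $f$ on the $i$-th factor. Then $D_f$ acts as $f_1+\cdots+f_d$. For a $\C$-linear map
$\varphi:M\to\tM^{\otimes d}$ and $f\in\cO$ we put $f_0\varphi=\varphi\circ f$ and
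$$\delta_f\varphi=(f_1+\cdots+f_d-f_0)\varphi .$$
The operators $\delta_f$ commute with each other and with permutations of the factors. Let
$H_d=\ker\delta_\xi$. An element of $H_d$ is determined by its values on $u^1,\ldots,u^k$, which are
arbitrary. So $H_d$ is a free module of rank $k^{d+1}$ over
$P_d=\C[\xi_1^{\pm1},\ldots,\xi_d^{\pm1}]$, and each $\delta_f$ acts on it $P_d$-linearly.

\begin{Pro}\label{inj}
For $d\ge2$ and $\mu\in\C$ the operator $\delta_\lambda-\mu$ is injective on $H_d$.
\end{Pro}
{\bf Proof}. The matrix of $\delta_\lambda$ is a Kronecker sum. Its eigenvalues at
$(\xi_1,\ldots,\xi_d)$ are the numbers $\lambda_1+\cdots+\lambda_d-\lambda_0$, where
$\chi(\xi_i,\lambda_i)=0$ and $\xi_0=\xi_1+\cdots+\xi_d$. Let $\xi_1=\cdots=\xi_d=\xi\to\infty$. Then
$|\lambda_i|\sim|\xi|^{n/k}$ for $i\ge1$, while $|\lambda_0|\sim d^{n/k}|\xi|^{n/k}$. Since
$d^{n/k}>d$, all the eigenvalues tend to infinity. Hence $\det(\delta_\lambda-\mu)\not\equiv0$.
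\hfill$\diamond$

If a symmetry $Y$ starts in degree $d\ge2$, then $Y_d\in H_d$ and $\delta_\lambda Y_d=0$, so $Y_d=0$.
Thus a symmetry is determined by its linear part, and any two symmetries commute. We shall use the
condition
\begin{equation}\tag{I}
\dim\cL=\infty,\quad\mbox{and $\cL$ contains an element of even positive order.}
\end{equation}
If $kn$ is even, then (I) is the same as integrability, because $\xi,\lambda\in\cL$.

\begin{Pro}\label{div}
Assume (I). Let $d\ge2$ and $\varphi\in H_d$. If $\delta_\Omega\varphi\in\delta_\lambda H_d$ for all
$\Omega\in\cL$, then $\varphi\in\delta_\lambda H_d$.
\end{Pro}
{\bf Proof}. By Proposition~\ref{inj}, $\delta_\lambda^{-1}\varphi$ exists as a vector with entries in
the fraction field of $P_d$. Let $g\in P_d$ be their least common denominator, and suppose that $g$
is not invertible. The operators $f_0,\ldots,f_d$ make $H_d/\delta_\lambda H_d$ a module over
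$$\Lambda=\cO^{\otimes(d+1)}[(\xi_1\cdots\xi_d)^{-1}]/(\xi_1+\cdots+\xi_d-\xi_0),$$
which is a finite $P_d$-algebra. The annihilator ${\mathfrak a}\subset\Lambda$ of the class of
$\varphi$ contains $\delta_\Omega$ for all $\Omega\in\cL$, and ${\mathfrak a}\cap P_d=(g)$. So
$\Lambda/{\mathfrak a}$ is a finite extension of $P_d/(g)$ and has dimension $d-1$. Lift a component
of this dimension along the finite surjection $\Gamma\to{\rm Spec}\,\cO$. We get an irreducible
variety $W\subset\Gamma^{d+1}$ of dimension $d-1$, on which all $\delta_\Omega$ vanish and
$\xi_1\cdots\xi_d\not\equiv0$. This contradicts Lemma~\ref{res} of Appendix A. \hfill$\diamond$

\section{Structure of symmetries of integrable systems.}\label{Sec3}
Throughout this section we assume (I).

\subsection{Formal linearisation.}
\begin{Pro}\label{lin}
There is a homomorphism $\Phi:\ring\to\widetilde\ring$ such that $\Phi(e)=e+{}$(terms of degree at
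least $2$) for $e\in M$, and
\begin{equation}\label{inter}
\Phi Y=D_\Omega\Phi
\end{equation}
for every symmetry $Y$ with linear part $\Omega$. It is uniquely determined by (\ref{inter}) for
$Y=D_x$ and $Y=D_t$.
\end{Pro}
{\bf Proof}. We start with the inclusion $\ring\subset\widetilde\ring$ and correct it degree by
degree, always keeping $\Phi D_x=D_\xi\Phi$. Put $\varepsilon^Y=D_\Omega\Phi-\Phi Y$. Then
$\varepsilon^Y(ab)=\varepsilon^Y(a)\Phi(b)+\Phi(a)\varepsilon^Y(b)$, and $[Y,D_t]=0$ gives
\begin{equation}\label{coc}
D_\lambda\varepsilon^Y-\varepsilon^YD_t=D_\Omega\varepsilon^{D_t}-\varepsilon^{D_t}Y .
\end{equation}
Suppose that all $\varepsilon^Y$ vanish on $M$ in degrees less than $d$. Initially this holds for
$d=2$. Then $\varepsilon^Y_d\in H_d$, and the part of degree $d$ of (\ref{coc}) on $M$ reads
$$\delta_\lambda\varepsilon^Y_d=\delta_\Omega\varepsilon^{D_t}_d .$$
By Proposition~\ref{div}, $\varepsilon^{D_t}_d=-\delta_\lambda\varphi$ for some $\varphi\in H_d$. By
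Proposition~\ref{inj}, $\varphi$ takes values in symmetric tensors and
$\varepsilon^Y_d=-\delta_\Omega\varphi$ for every $Y$. Adding $\varphi$ to $\Phi|_M$ changes
$\varepsilon^Y_d$ by $\delta_\Omega\varphi$ and leaves lower degrees unchanged. This completes the
induction. The lowest term of the difference of two solutions lies in $H_d\cap\ker\delta_\lambda=0$,
which proves uniqueness. \hfill$\diamond$

Since $\Phi_d\in H_d$, it is determined by finitely many values. So for each $d$ there is an $N$ with
\begin{equation}\label{poles}
\Phi_d(M)\subset S^d(\xi^{-N}M).
\end{equation}
Note that $\xi^{-N}M/M$ is finite-dimensional.

\subsection{Affine symmetries and integrability conditions.}
Let $M^\perp$ be the space of functionals on $\tM$ that vanish on $M$. It is preserved by
$\alpha\mapsto\alpha\Omega$ for $\Omega\in\cO$. The derivations $\partial_\alpha$ with
$\alpha\in M^\perp$ are the derivatives with respect to the potentials, and they annihilate $\ring$.

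\begin{Pro}\label{quad}
For each $\alpha\in M^\perp$ there is $c_\alpha\in K$ such that $\partial_\alpha\Phi_2(e)=c_\alpha e$
for all $e\in M$. Moreover, $c_{\alpha\Omega}=0$ for all $\Omega\in\cL$.
\end{Pro}
{\bf Proof}. Put $q_\alpha=\partial_\alpha\Phi_2:M\to\tM$. Apply $\partial_\alpha$ to (\ref{inter})
and take the terms of degree $1$ on $M$. By (\ref{comm}), and because $\partial_\alpha Y_2=0$, we get
$q_\alpha(\Omega e)=\Omega q_\alpha(e)+q_{\alpha\Omega}(e)$, that is,
\begin{equation}\label{dq}
\delta_\Omega q_\alpha=-q_{\alpha\Omega},\qquad\Omega\in\cL .
\end{equation}
By (\ref{poles}) the $q_\alpha$ form a finite-dimensional space $\cQ$, and $q_{\alpha\xi^N}=0$. So
$\cQ$ is invariant under all $\delta_\Omega$, $\Omega\in\cL$, and $\delta_\xi$ is nilpotent on it.
Since $\dim\cL=\infty$, there is a non-constant $\Theta\in\cL$ with $\delta_\Theta\cQ=0$.

The operator $\delta_\lambda$ is also nilpotent on $\cQ$. Indeed, if $\mu$ is one of its eigenvalues,
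there is $q\ne0$ with $\delta_\xi q=0$ and $(\lambda-\mu)q=q\lambda$. Then
$\chi(\xi,\lambda-\mu)q=q\chi(\xi,\lambda)=0$, so $\chi(\xi,\lambda-\mu)=0$ in $K$. The polynomials
$\chi(\xi,\lambda-\mu)$ and $\chi(\xi,\lambda)$ must then coincide, and $\mu=0$.

Suppose that $\delta_\xi$ and $\delta_\lambda$ do not both vanish on $\cQ$. As they are commuting
nilpotent operators, there is $q\in\cQ$ such that $\delta_\xi q$ and $\delta_\lambda q$ are not both
zero, but each of them is annihilated by both operators. These two maps are $A$-linear, so they are
elements of $K$. The identity
$$\delta_{fg}q=f\,\delta_gq+(\delta_fq)\,g$$
shows that $f\mapsto\delta_fq$ is a nonzero derivation $A\to K$. Every element of $\cO$ is a ratio of
elements of $A$. So the same identity shows that the extension of this derivation to $K$ is given on
$\cO$ by the same formula. It therefore annihilates $\Theta$. This is impossible, since a nonzero
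derivation of a function field of one variable over $\C$ annihilates only constants.

Hence each $q_\alpha$ is $A$-linear, so it is an element $c_\alpha$ of $K$. Now (\ref{dq}) gives
$c_{\alpha\Omega}=0$. \hfill$\diamond$

Since $c_\alpha M\subset\tM$, we have $c_\alpha\tM\subset\tM$, and we can define the affine vector
fields
\begin{equation}\label{Z}
Z_\alpha=\partial_\alpha-D_{c_\alpha},\qquad\alpha\in M^\perp .
\end{equation}
By construction $Z_\alpha\Phi(e)$ has no terms of degree $0$ or $1$. The next proposition shows that
the quadratic terms control all the others.

\begin{Pro}\label{kill}
$Z_\alpha\Phi=0$ for all $\alpha\in M^\perp$.
\end{Pro}
{\bf Proof}. Put $\zeta^\alpha=Z_\alpha\Phi$. It satisfies the same Leibniz rule as $\varepsilon^Y$.
For $\Omega\in\cL$ we have $[Z_\alpha,D_\Omega]=\partial_{\alpha\Omega}=Z_{\alpha\Omega}$, because
$c_{\alpha\Omega}=0$. Hence (\ref{inter}) gives
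$$\zeta^\alpha Y=D_\Omega\zeta^\alpha+\zeta^{\alpha\Omega}.$$
Suppose that all $\zeta^\alpha$ vanish on $M$ in degrees less than $d$, where $d\ge2$. The terms of
degree $d$ then give
$$\delta_\Omega\zeta^\alpha_d=-\zeta_d^{\alpha\Omega},\qquad\mbox{where}\quad
\zeta_d^\alpha=\partial_\alpha\Phi_{d+1}-D_{c_\alpha}\Phi_d .$$
By (\ref{poles}), $\zeta^\alpha_d$ depends only on the restriction of $\alpha$ to some $\xi^{-N}M$.
So the $\zeta_d^\alpha$ form a finite-dimensional space, invariant under $\delta_\xi$ and
$\delta_\lambda$, on which $\delta_\xi$ is nilpotent. If this space were nonzero, it would contain an
eigenvector of $\delta_\lambda$ lying in $\ker\delta_\xi=H_d$. This contradicts
Proposition~\ref{inj}. \hfill$\diamond$

The potentials that actually occur in $\Phi$ are described by the space
\begin{equation}\label{E}
E=\{e\in\tM:\ \alpha(e)=0\ \mbox{for all $\alpha\in M^\perp$ with $c_\alpha=0$}\}.
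\end{equation}
By (\ref{poles}), $M\subset E\subset\xi^{-N}M$. By finite-dimensional duality, $c_\alpha=0$ if and
only if $\alpha$ vanishes on $E$. So $c$ is an injective linear map $(E/M)^*\to K$.

\begin{Cor}\label{cond}
The map $\Phi$ takes values in $\ring_E=\prod_{d\ge1}S^dE$. For all $\Omega\in\cL$,
$\alpha,\beta\in M^\perp$ and $e\in E$,
$$\Omega E\subset M,\qquad c_\alpha E\subset E,\qquad\alpha(c_\beta e)=\beta(c_\alpha e).$$
\end{Cor}
{\bf Proof}. If $\alpha$ vanishes on $E$, then $Z_\alpha=\partial_\alpha$. So
$\partial_\alpha\Phi=0$ for all such $\alpha$, which is the first statement. Next,
$c_{\alpha\Omega}=0$ means that $\alpha(\Omega E)=0$ for all $\alpha\in M^\perp$, that is,
$\Omega E\subset M$.

By (\ref{comm}), $[Z_\alpha,Z_\beta]=\partial_\gamma$ with $\gamma=\beta c_\alpha-\alpha c_\beta$.
Hence $\partial_\gamma\Phi=0$. In degree $0$ this says that $\gamma\in M^\perp$, and in degree $1$
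that $c_\gamma=0$. So $\gamma$ vanishes on $E$, which is the last identity. If $\beta$ vanishes on
$E$, then $c_\beta=0$ and this identity gives $\beta(c_\alpha E)=0$. Hence $c_\alpha E\subset E$.
\hfill$\diamond$

\section{Global classification result.}\label{Sec4}
We first show that the conditions of Corollary~\ref{cond} are also sufficient.

\begin{Def}\label{datum}
A factorisation datum for $L$ is a pair $(E,c)$, where $E$ is a vector space with
$M\subset E\subset\tM$ and $\xi E+\lambda E\subset M$, and $c:(E/M)^*\to K$ is an injective linear
map such that
\begin{equation}\label{symm}
c_\alpha E\subset E,\qquad\alpha(c_\beta e)=\beta(c_\alpha e)\qquad
\mbox{for all }\alpha,\beta\in(E/M)^*,\ e\in E .
\end{equation}
\end{Def}
Since $M\subset E\subset\xi^{-1}M$, we have $\dim E/M\le k$, and $E$ is free of rank $k$ over
$\C[\xi]$. Thus $D_\xi$ and $D_\lambda$ define on $\ring_E$ a {\em linear} system with $k$ components
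and characteristic polynomial $\chi$. By (\ref{comm}) and (\ref{symm}) the fields
$Z_\alpha=\partial_\alpha-D_{c_\alpha}$, $\alpha\in(E/M)^*$, commute with each other. They also
commute with $D_f$ whenever $fE\subset M$, and in particular with $D_\xi$ and $D_\lambda$. So they
form an abelian algebra of affine symmetries of the linear system. Let
$${\cal I}=\{g\in\ring_E:\ Z_\alpha g=0\ \mbox{for all }\alpha\}$$
be its ring of invariants. Choose a basis $b_1,b_2,\ldots$ of a complement to $M$ in $E$, and let
$\rho:\ring_E\to\ring$ be the restriction to the slice on which all $b_i=0$.

\begin{Pro}\label{inv}
The map $\rho:{\cal I}\to\ring$ is an isomorphism. Every homomorphism $\Psi:\ring\to{\cal I}$ with
$\Psi(e)=e+{}$(terms of degree at least $2$) for $e\in M$ is an isomorphism.
\end{Pro}
{\bf Proof}. Let $\alpha_i$ be the basis dual to $b_i$, and put $c_i=c_{\alpha_i}$. A series
$g=\sum g_d$ is invariant if and only if
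$$\frac{\partial g_{d+1}}{\partial b_i}=D_{c_i}g_d,\qquad d\ge0,\quad g_0=0 .$$
If these equations hold for $g_1,\ldots,g_d$, then
$$\frac{\partial}{\partial b_j}D_{c_i}g_d=D_{c_i}D_{c_j}g_{d-1}+\partial_{\alpha_jc_i}g_d ,$$
which is symmetric in $i,j$ by (\ref{symm}). By the Poincar\'e lemma there is exactly one solution
$g_{d+1}$ with a prescribed restriction to the slice. This proves the first statement. The second
follows because $\rho\Psi$ has the identity as its linear part, and so is an automorphism of
$\ring$. \hfill$\diamond$

Define $\Psi(u^i_j)=D_\xi^j\rho^{-1}(u^i)$. Then $\Psi D_x=D_\xi\Psi$, and
$D_t=\Psi^{-1}D_\lambda\Psi$ is a system of the form (\ref{sys}) with linear part $L$. We call it the
{\em factor system} of $(E,c)$. The datum with $E=M$ gives the linear system.

\begin{The}\label{main}
Let $2\le k<n$ be coprime and let $L$ satisfy (\ref{chi}). If $kn$ is even, then system (\ref{sys})
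is integrable if and only if it is equivalent to the factor system of a factorisation datum $(E,c)$.
If $kn$ is odd, the factor systems are, up to equivalence, exactly the integrable systems that have
a symmetry of even positive order. In both cases the datum is uniquely determined by the system, and
\begin{equation}\label{allsym}
\cL=\{f\in K:\ fE\subset M\}.
\end{equation}
\end{The}
{\bf Proof}. We must show that (I) is equivalent to being a factor system up to equivalence. If
$fE\subset M$, then $D_f$ preserves ${\cal I}$, and $\Psi^{-1}D_f\Psi$ is a symmetry of the factor
system with linear part $f$. This applies to $f=\xi^j$ for all $j\ge1$, so (I) holds.

Conversely, assume (I). By Corollary~\ref{cond} the pair $(E,c)$ of Section~\ref{Sec3} is a
factorisation datum. By Proposition~\ref{kill}, $\Phi$ takes values in ${\cal I}$, and by
Proposition~\ref{inv} it is an isomorphism onto ${\cal I}$. By (\ref{inter}), $\Psi^{-1}\Phi$ is an
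equivalence between the given system and the factor system. Corollary~\ref{cond} and the first
paragraph give the two inclusions in (\ref{allsym}).

It remains to prove uniqueness. By the uniqueness in Proposition~\ref{lin}, an equivalence
transformation acts on $\Phi$ by composition. It changes $\Phi_2$ by a map $M\to S^2M$, so it does
not change the $c_\alpha$. For the factor system of a datum $(E,c)$ we have $\Phi=\Psi$, and
$Z_\alpha\Psi=0$ gives $\partial_\alpha\Psi_2(e)=c_{\alpha|E}\,e$ for $\alpha\in M^\perp$. Since $c$
is injective, Proposition~\ref{quad} and formula (\ref{E}) return the original datum.
\hfill$\diamond$

We now make the result explicit for homogeneous systems. We normalise the weights by $W(D_x)=k$,
$W(D_t)=n$. The polynomial $\chi$ is then homogeneous of weight $kn$, so it equals
$\lambda^k-{\rm const}\cdot\xi^n$. Condition (\ref{chi}) reduces to $\det L\not\equiv0$ and a
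normalisation of $t$.

\begin{Def}
A set $J\subset\Z$ is admissible if $J+k\subset J$, $J+n\subset J$, and its non-positive elements are
$$0,\ -h,\ \ldots,\ -rh,\qquad\mbox{where}\quad r\ge0,\quad h\ge1,\quad rh<k ,$$
with $J+h\subset J$ in the case $r>0$.
\end{Def}
An admissible set is bounded below by $-k$ and contains all the numbers $ki+nj$ with $i,j\ge0$. So
there are finitely many admissible sets for given $k$ and $n$.

Given $J$, take variables $f_j$ of weight $j$ for the positive $j\in J$, and put $f_0=1$. For $p=k$
and $p=n$ define polynomials $a_{p,0},\ldots,a_{p,r}$ by the unitriangular system
\begin{equation}\label{tri}
\sum_{i=l}^ra_{p,i}\,f_{(i-l)h}=f_{p-lh},\qquad l=0,\ldots,r .
\end{equation}
Consider the equations
\begin{equation}\label{SJ}
\partial_xf_j=f_{j+k}-\sum_{i=0}^ra_{k,i}f_{j+ih},\qquad
\partial_tf_j=f_{j+n}-\sum_{i=0}^ra_{n,i}f_{j+ih},\qquad j\in J,\ j>0 .
\end{equation}
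In each residue class modulo $k$ take the least positive $j\in J$, and use the resulting $k$
variables $f_j$ as unknowns. By induction on the weight, the first equation expresses every $f_j$ as
a differential polynomial in them. The second equation then becomes a homogeneous polynomial system
with $k$ components, which we denote by $S_J$.

\begin{The}\label{hom}
Let $2\le k<n$ be coprime, with $kn$ even. A homogeneous polynomial system (\ref{sys}),
(\ref{chi}) with positive weights $W(u^i)$ is integrable if and only if an invertible
weight-preserving polynomial change of the dependent variables takes it to a linear system or to a
system $S_J$ with admissible $J$. No two systems $S_J$ are related by such a change, and none is
related to a linear system. For odd $kn$ the same list describes the integrable systems with a
symmetry of even positive order.
\end{The}
{\bf Proof}. Here $K=\C(s)$, $\xi=s^k$ and $\lambda=s^n$. The space $\tM$ is a graded torsion-free
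module of rank one over $\C[s,s^{-1}]$. So it has a basis $e_j$, $j\in w+\Z$, for some $w$, with
$W(e_j)=j$ and $se_j=e_{j+1}$. The subspace $M$ is spanned by the $e_j$ with $j$ in a set $\Delta$ of
positive numbers.

Assume (I). By its uniqueness, $\Phi$ preserves weights. For $a\in(w+\Z)\setminus\Delta$ let
$\alpha_a$ be the functional dual to $e_a$. Then $c_{\alpha_a}$ lowers weights by $a$, so
$$c_{\alpha_a}=\gamma_as^{-a},\qquad\gamma_a\in\C,\quad\gamma_a=0\ \mbox{ unless }a\in\Z .$$
Let $B=\{a:\gamma_a\ne0\}$ and $J=\Delta\cup B$. Different powers of $s$ are linearly independent, so
$E$ is spanned by the $e_j$ with $j\in J$. If $B$ is empty, then $\Phi$ is an automorphism of $\ring$
that linearises the system. Otherwise $w\in\Z$, and Definition~\ref{datum} becomes
\begin{equation}\label{comb}
\begin{array}{l}
J+k\subset\Delta,\qquad J+n\subset\Delta,\qquad J-a\subset J\quad\mbox{for }a\in B,\\[2pt]
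\gamma_a=\gamma_b\quad\mbox{whenever }a,b\in B\mbox{ and }a+b\in J .
\end{array}
\end{equation}
Since $J$ is bounded below, every $a\in B$ satisfies $a\le0$. So $B$ is the set of non-positive
elements of $J$. It contains $0=a-a$, and taking $b=0$ gives $\gamma_a=\gamma_0$ for all $a\in B$.
Rescaling ${\bf u}$, we make $\gamma_0=-1$. If $a\le b$ lie in $B$, then $a-b\in B$. By the Euclidean
algorithm $B=\{0,-h,\ldots,-rh\}$, and $B+k\subset\Delta$ gives $rh<k$. Thus $J$ is admissible.
Conversely, every admissible $J$ satisfies (\ref{comb}) with $\gamma_a=-1$, and so defines a
factorisation datum.

To compute the factor system, put $f_0=1+e_0$ and $f_j=e_j$ for the other $j\in J$. Write $Z_i$ for
the field (\ref{Z}) with $\alpha=\alpha_{-ih}$. Then
$$Z_if_j=f_{j+ih},\qquad D_\xi f_j=f_{j+k},\qquad D_\lambda f_j=f_{j+n},\qquad j\in J .$$
The slice is given by $f_0=1$ and $f_j=0$ for $j<0$. On invariants, $D_{s^p}$ coincides with
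$D_{s^p}-\sum_ia_{p,i}Z_i$. Equations (\ref{tri}) say exactly that the latter field is tangent to the
slice. Hence $\rho$ takes the derivations $D_\xi$ and $D_\lambda$ of ${\cal I}$ to (\ref{SJ}). This
shows that $S_J$ is integrable, and that $\rho\Phi$ transforms the given system into $S_J$.

The maps used here preserve weights. Since the weights are positive, a series of a given weight is a
polynomial. So the transformations and their inverses are polynomial, and so are the symmetries of
$S_J$ with linear parts $s^p$. Finally, $J$ is the set of weights of $E$, so it is an invariant of
the system, and $E\ne M$ for every $S_J$. \hfill$\diamond$

The systems $S_J$ have a simple meaning. Let $\psi(z,x,t)$ satisfy $\psi_x=\partial_z^k\psi$ and
$\psi_t=\partial_z^n\psi$. For $r=0$, system $S_J$ is solved by the Cole--Hopf substitution
$f_j=\partial_z^j\psi/\psi$. The sets $J$ with $r=0$ are the modules over the semigroup generated by
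$k$ and $n$, taken up to translation. Their number is $\frac1{k+n}\binom{k+n}{k}$, see \cite{beau}.
For $h=1$ and $r\ge1$, let $\psi$ also depend on $z_2,\ldots,z_r$, with $\psi_{z_i}=\partial_z^i\psi$.
Choose $z,z_2,\ldots,z_r$ as functions of $x,t$ so that $\psi$ has a zero of multiplicity $r$ in $z$.
The values of $f_j=\partial_z^{j+r}\psi/\partial_z^r\psi$ at this zero solve $S_J$.

\begin{Cor}\label{two}
For $k=2$ and odd $n\ge3$ there are exactly $(n+3)/2$ systems $S_J$. They are the systems
\begin{equation}\label{CH}
u_t=D_x(D_x+u)^pv,\qquad v_t=(D_x+u)^{n-p-1}u-v\,(D_x+u)^pv,\qquad 0\le p<n/2,
\end{equation}
and the symmetry of system (\ref{nw1}) with linear part $s^n$.
\end{Cor}
{\bf Proof}. If $r=0$, then $J$ is generated by $2$ and an odd number $n-2p\ge1$, with $p\ge0$. The
linear system is $\psi_t=\partial_x^p\phi$, $\phi_t=\partial_x^{n-p}\psi$, and $u=\psi_x/\psi$,
$v=\phi/\psi$ satisfy (\ref{CH}).

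If $r>0$, then $r=h=1$ and $J=\{-1,0,1,\ldots\}$. In this case $a_{p,1}=f_{p-1}$ and
$a_{p,0}=f_p-f_1f_{p-1}$. With $u=f_1$ and $v=f_2$, the first equation in (\ref{SJ}) gives
$$f_3=u_x+2uv-u^3,\qquad f_4=v_x+uf_3+v^2-u^2v,\qquad f_5=D_xf_3+uf_4+(v-u^2)f_3 .$$
For $n=3$ the second equation reads $u_t=f_4-uf_3-v^2+u^2v$, $v_t=f_5-2vf_3+uv^2$, which is
(\ref{nw1}). The flows with different $n$ commute. \hfill$\diamond$

System (\ref{nw2}) is the case $p=0$ of (\ref{CH}).

For $(k,n)=(3,4)$ there are eight systems $S_J$. Five have $r=0$, and there is one for each of
$(r,h)=(1,1),(1,2),(2,1)$. In general, the commutator of the fields $D_{s^p}-\sum_ia_{p,i}Z_i$,
$p=k,n$, is tangent to the slice and is a combination of the $Z_i$. So it vanishes on the slice,
which gives the conservation laws $\partial_ta_{k,i}=\partial_xa_{n,i}$. For the system of double
zeros, $(r,h)=(2,1)$, put $u=f_1$, $v=f_2$, $w=f_3-f_1f_2$. The three conservation laws then
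constitute the system:
$$u_t=v_x,\qquad(v-u^2)_t=w_x,\qquad(w-uv+u^3)_t=(u_x+uw-u^2v+u^4)_x .$$

Our last application concerns scalar equations of arbitrary order in time, with no homogeneity
assumption. We regard such an equation as a system for $u,\partial_tu,\ldots,\partial_t^{k-1}u$.

\begin{Cor}\label{scalar}
Let $2\le k<n$ be coprime, with $kn$ even and $(k,n)\ne(2,3)$. Let $F$ be a formal series without
constant term in the variables $\partial_x^i\partial_t^ju$ with $ki+nj<kn$. The equation
\begin{equation}\label{sc}
\partial_t^ku=\partial_x^nu+F
\end{equation}
is integrable if and only if a formal point transformation
$u\mapsto u+\kappa_2u^2+\kappa_3u^3+\cdots$ reduces it to its linear part.
\end{Cor}
{\bf Proof}. Sufficiency is clear, so assume integrability. Here $M=Au$, and $\tM$ has the basis
$\xi^i\lambda^ju$, $i\in\Z$, $0\le j<k$. To these vectors we assign the distinct orders $ki+nj$. The
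order of a tensor is the greatest order of a basis vector occurring in its first factor.

Let $F_d$ be the lowest nonlinear term of $F$. We apply $\Phi$ to (\ref{sc}). By Taylor's formula,
and because $n>k$,
$$G:=\chi\Bigl(\sum_{i=1}^d\xi_i,\sum_{i=1}^d\lambda_i\Bigr)
=-n\,\xi_1^{n-1}(\xi_2+\cdots+\xi_d)+\mbox{terms of lower order in $\xi_1,\lambda_1$}.$$
So $G$ is injective and raises the order by exactly $kn-k$, and the same is true in every degree
greater than $1$. It follows that $\Phi_j(u)=0$ for $1<j<d$, and that $G\,\Phi_d(u)=F_d$. Since $F_d$
has order less than $kn$, the tensor $\Phi_d(u)$ has order less than $k$.

Suppose that $E\ne M$. Then some $c_\alpha\ne0$, so $d=2$ and $\Phi_2(u)$ lies in $E\otimes E$ but not
in $M\otimes E$. Modulo $M$, an element of $E\setminus M$ equals $\xi^{-1}b(\lambda)u$ with $b\ne0$
and $\deg b<k$. The condition $\lambda E\subset M$ says that $\chi(0,\lambda)$ divides
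$\lambda b(\lambda)$, so $\deg b=k-1$. Hence $\Phi_2(u)$ has order at least $kn-n-k$. The inequality
$kn-n-k<k$ is the same as $(k-1)(n-2)<2$, which holds only for $(k,n)=(2,3)$.

Therefore $E=M$. The only basis vector of $M$ of order less than $k$ is $u$, so
$\Phi_d(u)=\kappa u^d$. The transformation $u\mapsto u-\kappa u^d$ preserves the class of equations
(\ref{sc}) and removes $F_d$. Repeating this step removes all the nonlinear terms. \hfill$\diamond$

The excluded case $(2,3)$ is the one treated in \cite{hss}.

\section{Conclusion and Discussion}
For even $kn$, every integrable system (\ref{sys}), (\ref{chi}) comes from a linear one, and its
quadratic terms determine it up to equivalence. In Theorem~\ref{main} the equivalence is formal, and
we make no claim about convergence. In Theorem~\ref{hom} all transformations are polynomial.

For odd $kn$ the hypothesis of a symmetry of even order is necessary. Take the potential KdV equation
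$w_x=w_{zzz}+3w_z^2$, and let $t$ be the time of its fifth order flow. All $z$-derivatives of $w$ are
polynomials in $w,w_z,w_{zz}$ and their $x$-derivatives. So the $t$-flow is an integrable homogeneous
system with three components and $(k,n)=(3,5)$. Its symmetries commute with the symmetry $D_z$, so
they are ordinary symmetries of the potential KdV equation. The quadratic symbol of such a symmetry
is
$$\frac{\Omega(s_1+s_2)-\Omega(s_1)-\Omega(s_2)}{s_1+s_2},$$
which is a polynomial only if $\Omega$ is odd. Hence this system is not equivalent to a factor
system. We have not classified the systems all of whose symmetries have odd order. For them,
Lemma~\ref{res} fails at the resonances familiar from the scalar theory \cite{sw1}, and the
linearising series can acquire further poles.

\section*{Appendix A}
We use the following form of the Skolem--Mahler--Lech theorem \cite{lech}.

\begin{The}[Skolem, Mahler, Lech]
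Let $a_1,\ldots,a_N\in\C$ and $z_1,\ldots,z_N\in\C\setminus\{0\}$. If $\sum_ia_iz_i^m=0$ for
infinitely many positive integers $m$, then this holds for all $m$ in some infinite arithmetic
progression.
\end{The}
If in addition all $a_i\ne0$, then for each $i$ there is $j\ne i$ such that $z_i/z_j$ is a root of
unity. Otherwise, Vandermonde's determinant applied along the progression would give $a_i=0$.

\begin{Lem}\label{res}
Assume (I) and let $d\ge2$. Let $W\subset\Gamma^{d+1}$ be an irreducible variety of dimension $d-1$
whose points $(Q_0,\ldots,Q_d)$ satisfy
\begin{equation}\label{add}
\Omega(Q_0)=\Omega(Q_1)+\cdots+\Omega(Q_d)\qquad\mbox{for all }\Omega\in\cL .
\end{equation}
Then $d=2$ and $\xi(Q_1)\xi(Q_2)\equiv0$ on $W$.
\end{Lem}
{\bf Proof}. Let ${\cal N}$ be the set of positive orders of elements of $\cL$. It is infinite and
contains $k$, $n$ and an even number. Consider the cone
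$$V=\{(s_0,\ldots,s_d)\in\C^{d+1}:\ s_0^m=s_1^m+\cdots+s_d^m\ \mbox{ for all }m\in{\cal N}\}.$$
By the remark above, the nonzero coordinates of a point of $V$ split into classes of at least two
elements, within which all ratios are roots of unity. So $V$ is covered by countably many linear
subspaces of dimension at most $(d+1)/2$. We shall also use the following fact.
\begin{equation}\label{minus}
\mbox{No number $\beta$ satisfies $1+\beta^m=0$ for all $m\in{\cal N}$.}
\end{equation}
Indeed, the cases $m=k$ and $m=n$ give $\beta^2=1$, and then an even $m$ gives a contradiction.

We claim that $\dim V\ge d-1$. Filter $\C[\Gamma]$ by the order, and its tensor power by the total
order. The associated graded algebra of $\C[\Gamma]$ is a subalgebra of $\C[s]$ containing $s^k$, so
$\C[s]$ is finite over it. Passing from the ideal of $W$ to its ideal of leading terms preserves the
Hilbert function, and hence the dimension. The ideal of leading terms contains
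$s_0^m-s_1^m-\cdots-s_d^m$ for all $m\in{\cal N}$. This proves the claim.

For $d\ge4$ we get a contradiction, because $(d+1)/2<d-1$. For $d=3$, the cone $V$ must contain one
of the two-dimensional subspaces above. After renumbering $s_1,s_2,s_3$, this is a plane
$s_0=\alpha s_1$, $s_3=\beta s_2$. Its line $s_1=0$ contradicts (\ref{minus}).

Let $d=2$, and consider a nonzero point of $V$. By (\ref{minus}), $s_0\ne0$. Suppose that
$s_1s_2\ne0$. Then $\alpha=s_1/s_0$ and $\beta=s_2/s_0$ have modulus $1$ and $\alpha^m+\beta^m=1$, so
$\alpha^m=e^{\pm\pi i/3}$ for all $m\in{\cal N}$. The cases $m=k,n$ give $\alpha^6=1$. For even $m$
the number $\alpha^m$ is then a cube root of unity, which is a contradiction. So one of $s_1,s_2$
vanishes, and the other equals $s_0$ because $\gcd(k,n)=1$.

Now take a branch at infinity of the affine curve $W$. Along it, write $\sigma_i=s(Q_i)$ for those
$Q_i$ that tend to infinity, and let $\sigma$ be the $\sigma_i$ of fastest growth. Divide
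(\ref{add}) by $\sigma^{\ord\Omega}$ and pass to the limit. This gives a nonzero point of $V$, whose
$i$-th coordinate is $\lim\sigma_i/\sigma$, or $0$ if $Q_i$ stays finite. After interchanging $Q_1$
and $Q_2$ if necessary, we conclude that $Q_0$ and $Q_1$ tend to infinity with
$\sigma_0/\sigma_1\to1$, and that either $Q_2$ stays finite or $\sigma_2/\sigma_1\to0$.

Suppose that $\xi(Q_2)\not\equiv0$. For $\Omega=s^m+\cdots\in\cL$, equation (\ref{add}) gives
$$\frac{\Omega(Q_2)}{\xi(Q_2)}=\frac{\Omega(Q_0)-\Omega(Q_1)}{\xi(Q_0)-\xi(Q_1)}
\sim\frac mk\,\sigma_1^{m-k}.$$
If $Q_2$ tends to infinity, the left-hand side is asymptotic to $\sigma_2^{m-k}$, which is impossible
for $m>k$. If $Q_2$ stays finite, the order of the pole of the left-hand side is bounded
independently of $\Omega$, which is impossible for large $m$. Hence $\xi(Q_2)\equiv0$.
\hfill$\diamond$

\end{document}
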